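# Chirally enhanced nonfactorizable effects in B to charmonium decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In QCD factorization the amplitudes of $B^-\to K^-h_c$, $K^-\chi_{c0}$ and $K^-\chi_{c2}$ have been made finite at leading twist. The twist-3 spectator term is just as large, but it diverges linearly and has been modelled with cutoffs. We compute this term at order $\alpha_s$ for a non-relativistic charmonium. The divergence is replaced by a real moment of the wave function, of relative order $\mu_K/(m_cv^2)$, with sign opposite to the one assumed so far. The absorptive part follows in closed form. With the asymptotic kaon distribution amplitude it nearly cancels the leading-twist spectator absorptive part for $\chi_{c2}$. Normalizing to the $\chi_{c0}$ mode, we estimate ${\cal B}(B^-\to K^-h_c)\simeq(1.5-9)\times10^{-5}$.

## 1 Introduction

Decays of $B$ mesons to P-wave charmonium give direct access to the dynamics that naive factorization omits. Without penguin operators, the Hamiltonian for $b\to c\bar cs$ is

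$$
H_W=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\Big[\Big(C_2+\frac{C_1}{N_c}\Big)(\bar sb)_{V-A}(\bar cc)_{V-A}+2C_1(\bar sT^ab)_{V-A}(\bar cT^ac)_{V-A}\Big].\tag{1}
$$

Neither charm current can create $H=h_c,\chi_{c0},\chi_{c2}$ from the vacuum, so the factorized amplitudes vanish. The three modes are nevertheless seen [3, 4]:

$$
\begin{aligned}
{\cal B}(B^-\to K^-h_c)&=(3.7\pm1.2)\times10^{-5},\\
{\cal B}(B^-\to K^-\chi_{c0})&=(1.50\pm0.15)\times10^{-4},\\
{\cal B}(B^-\to K^-\chi_{c2})&=(1.1\pm0.4)\times10^{-5}.
\end{aligned}\tag{2}
$$

In [1, 2] these processes were attributed to rescattering of charmed mesons. The absorptive part was computed with a cutoff constrained by the $J/\psi$ and $\chi_{c0}$ modes, and the real part was taken as a fraction of it. The result, ${\cal B}(B^-\to K^-h_c)=(2-12)\times10^{-4}$, lies well above (2). Calculations in the PQCD approach [5] are closer to the data, but omit the vertex diagrams and use model charmonium distribution amplitudes.

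In QCD factorization [6] the amplitudes contain infrared and endpoint divergences [7]. Beneke and Vernazza [8] showed that at leading power these cancel against colour-octet matrix elements, provided that $m_cv^2\gg\Lambda_{\rm QCD}$. The $\chi_{c2}$ mode, however, came out less suppressed than observed.

That analysis leaves out the terms proportional to $\mu_K=m_K^2/(m_s+m_u)\simeq2.3$ GeV, a scale larger than the kaon energy in the $B$ frame. These terms diverge as $\int d\bar y/\bar y^2$, where $\bar y$ is the momentum fraction of the antiquark in the kaon. Pham and Zhu [9] replaced the integral by $M_B/\Lambda_h$ and needed a free phase to describe the data. Meng, Gao and Chao [10] stressed that the divergence enhances the twist-3 term, and regulated it by shifting the propagators. The two prescriptions disagree, even on the relative size of the term in different channels.

We remove this ambiguity by extending the colour-octet mechanism of [8] to twist 3. A related treatment of higher-twist endpoint singularities in $\chi_{cJ}$ decays was given in [11]. Our new results are the finite value of the linearly divergent integral, eqs. (13)–(15), and the twist-3 absorptive part, eq. (16). Neither contains a cutoff or a free phase.

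## 2 Calculation of spectator diagrams

We work in the limit $\Lambda_{\rm QCD}\ll mv^2\ll m$, with $m=m_c$. The potential between the charm quarks is kept to all orders, and one gluon connects the pair to the other quarks. Among the power corrections we retain those proportional to $\mu_K$. Three-particle distribution amplitudes and the kaon mass are neglected.

In kinematic factors we set $m_b=M_B$ and $M=2m$, with $M$ the charmonium mass. We define

$$
z=\frac{M^2}{M_B^2},\quad E=\frac{M_B^2-M^2}{2M},\quad E_K=\sqrt z\,E,\quad\kappa=\frac mE=\frac z{1-z},\quad\rho=\frac{\mu_K}{E_K}.
$$

Here $E$ and $E_K$ are the kaon energies in the $H$ and $B$ rest frames. Triplets of numbers always refer to $(h_c,\chi_{c0},\chi_{c2})$. Up to a phase, the amplitude is

$$
{\cal A}_H=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\,\frac{C_F}{4\pi N_c}\,\frac{6R'(0)}{\kappa}\sqrt{\frac M\pi}\;\zeta_HF_H,\qquad F_H=g_VV_H-g_SS_H,\tag{3}
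$$

where $R(r)$ is the radial wave function, $\zeta_H=(1,\,1/\sqrt3,\,\sqrt{2/3})$, and

$$
g_V=\alpha_sC_1f_+^{BK}(M^2),\qquad g_S=\alpha_sC_1\frac{8\pi^2f_Bf_K}{N_c(1-z)M_B\lambda_B}.
$$

The term $V_H$ comes from the vertex diagrams and $S_H$ from gluon exchange with the spectator. The parameter $1/\lambda_B$ is the first inverse moment of the $B$ distribution amplitude.

Let us first obtain the hard kernel of $S_H$, in a form that identifies the origin of the divergence. In the $H$ rest frame the kaon has momentum $p=E(1,\hat{\mathbf z})$. Its quark and antiquark carry $k_1=yE(1,\mathbf n_1)$ and $k_2=\omega(1,\mathbf n)$, with $\omega=\bar yE$ and $\bar y=1-y$. The kaon projector is [6]

$$
\frac{if_K}4\Big[\not p\,\gamma_5\,\phi_K(y)-\mu_K\gamma_5\frac{\not k_2\not k_1}{k_1\cdot k_2}\Big],\tag{4}
$$

where the collinear limit is taken at the end. We choose the third axis along $\mathbf n$ and call $\boldsymbol\delta$ the transverse part of $\mathbf n_1$. Then $\hat{\mathbf z}=\mathbf n+y\boldsymbol\delta+O(\delta^2)$.

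The gluon has momentum $k_2-\ell$, with $\ell\sim\Lambda_{\rm QCD}$ the spectator momentum. At leading order in $\ell/\omega$ both currents to which it couples are orthogonal to $k_2$. Hence only two polarizations $e=(0,\mathbf e)$, with $\mathbf e\perp\mathbf n$, contribute.

The gluon propagator $-1/(2k_2\cdot\ell)$ depends on a single light-cone component of $\ell$. Its average with the $B$ projector [12] is therefore proportional to $(1+\not w)\gamma_5/(\bar yE_K\lambda_B)$, with $w$ the $B$ velocity. Apart from the factor $1/\bar y$, the $b\to s$ current becomes

$$
L^\mu\propto{\rm Tr}\Big[\gamma^\mu(1-\gamma_5)\Big(\phi_K\not w\not e\not p+\mu_K\frac{\not e\not k_2\not k_1}{k_1\cdot k_2}\Big)\Big].
$$

In the chiral basis this current acts on the charm pair through the $2\times2$ matrix $Y=\bar\sigma_\mu L^\mu$. The identity $\bar\sigma_\mu{\rm tr}[\bar\sigma^\mu(a\cdot\sigma)(b\cdot\bar\sigma)(c\cdot\sigma)]=2(c\cdot\bar\sigma)(b\cdot\sigma)(a\cdot\bar\sigma)$ gives

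$$
Y\propto\Big[\phi_K(1+\sigma_3)-\rho\,\frac{(1+\mathbf n_1\cdot\boldsymbol\sigma)(1-\sigma_3)}{1-\mathbf n_1\cdot\mathbf n}\Big]\frac{\mathbf e\cdot\boldsymbol\sigma}2
=\phi_K\,e_-\sigma_+-\rho\,e_+\Big(\sigma_-+\frac{1+\sigma_3}{\delta_+}\Big)+O(\delta).\tag{5}
$$

We use $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, and $u_\pm=u_1\pm iu_2$ for any other vector $\mathbf u$.

The charm quarks have momenta $p_{c,\bar c}=(m,\pm\mathbf l)$. Emission of the gluon from the two lines gives

$$
\bar u\Big[\frac{2e\cdot p_c+\not e\not k_2}{2p_c\cdot k_2}\not L\,(1-\gamma_5)-\not L\,(1-\gamma_5)\frac{2e\cdot p_{\bar c}+\not k_2\not e}{2p_{\bar c}\cdot k_2}\Big]v .
$$

The left-handed parts of $u$ and $v$ are $\sqrt m\,(1\mp\mathbf l\cdot\boldsymbol\sigma/2m)$ times Pauli spinors. Between these Pauli spinors, the term linear in $\mathbf l$ is proportional to

$$
X=-\frac{2\,\mathbf e\cdot\mathbf l}\omega\,Y+\frac{l_3}{2m}(\Sigma_+Y+Y\Sigma_-)+\frac1{4m}\big[\Sigma_+Y-Y\Sigma_-,\ \mathbf l\cdot\boldsymbol\sigma\big],\tag{6}
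$$

with $\Sigma_\pm=2e_\mp\sigma_\pm$. The polarization sums are $\sum e_+e_-=2$, $\sum e_\pm^2=0$ and $\sum(\mathbf e\cdot\mathbf l)e_\pm=l_\pm$. They yield $m\sum X=\phi_KX_2-\rho X_3$, where

$$
\begin{aligned}
X_2&=l_3(1+\sigma_3)-l_-\sigma_++l_+\sigma_--\frac{2\kappa}{\bar y}\,l_-\sigma_+,\\
X_3&=l_3(1+\sigma_3)+l_-\sigma_+-l_+\sigma_--\frac{2\kappa}{\bar y}\,l_+\Big(\sigma_-+\frac{1+\sigma_3}{\delta_+}\Big).
\end{aligned}\tag{7}
$$

For a matrix $x^il^i+x^{ij}l^i\sigma^j$, the projections on the three states with zero helicity along $\hat{\mathbf z}$ are $x^i\hat z^i$, $x^{ii}/\sqrt3$ and $(3x^{ij}\hat z^i\hat z^j-x^{ii})/\sqrt6$. After division by $\zeta_H$, and for $\delta\to0$, they give

$$
l_3(1+\sigma_3)\to(1,1,1),\qquad l_\mp\sigma_\pm\to(0,1,-\tfrac12),\qquad\frac{l_+(1+\sigma_3)}{\delta_+}\to(y,0,\tfrac32y).
$$

Restoring the factor $1/\bar y$ we obtain

$$
S_H=\int_0^1d\bar y\,\Big[\phi_K\Big(\frac1{\bar y}+\frac{\kappa b_H}{\bar y^2}\Big)-\rho\Big(\frac{a_H}{\bar y}-\frac{2\kappa}{\bar y^2}\Big)\Big],\tag{8}
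$$

$$
b_H=(0,-2,1),\qquad a_H=(1+2\kappa,\ 1,\ 1+3\kappa).
$$

The twist-2 part reproduces eq. (26) of [8], which fixes the common normalization and sign in (3). The twist-3 part agrees with eq. (13) of [9] for $\chi_{c0}$ and $\chi_{c2}$. For $h_c$, the value of $a_H$ agrees with the logarithmic term found in [10]. The derivation shows that every $1/\bar y^2$ singularity comes from the first term of (6), which describes electric dipole emission.

We now turn to the region $\omega\sim mv^2$, where the expansion in $\mathbf l$ fails. The weak vertex creates an octet pair at zero separation. The pair propagates with energy $E_H+\omega$, where $E_H=-\gamma^2/m$ is the bound-state energy. It then becomes a singlet through the spin-independent interaction $\mathbf r\cdot g\mathbf E$ [13]. Its propagator is $(\omega-\Delta+i0)^{-1}$, with

$$
\Delta=\frac{\mathbf p^2+\gamma^2}m+V_8(r).
$$

We require only that $V_8\ge0$ and that $rV_8$ be bounded at the origin. The repulsive Coulomb potential $\alpha_s/(2N_cr)$ satisfies both conditions.

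Let $\psi=\sqrt{3/4\pi}\,R(r)\,r_3/r$, and define

$$
\langle f(\Delta)\rangle=\frac{\langle\psi|r_3f(\Delta)|\mathbf r=0\rangle}{\langle\psi|r_3\Delta|\mathbf r=0\rangle},\qquad\langle\psi|r_3\Delta|\mathbf r=0\rangle=-\frac2m\sqrt{\frac3{4\pi}}R'(0).\tag{9}
$$

Since $r_3\psi$ vanishes at the origin,

$$
\langle1\rangle=0,\qquad\langle\Delta\rangle=1.\tag{10}
$$

The electric field supplies a factor $\omega\mathbf e$. The dipole amplitude thus has the spin structure of the first term of (6), and is proportional to $\omega D(\omega)$, where

$$
D(\omega)=\Big\langle\frac1{\omega-\Delta+i0}\Big\rangle .
$$

By (10), $D\to1/\omega^2$ at large $\omega$, where this amplitude must coincide with the first term of (6). The energy $\omega$ does not change at first order in $\delta$, so the projections above are unaffected. At leading order in $v$, the endpoint region is therefore obtained from (8) by the replacement

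$$
\frac1{\bar y^2}\ \to\ E^2D(\bar yE).\tag{11}
$$

The integrand is now finite at $\bar y=0$. The boundary terms that distinguish the projectors used in [9] and [10] consequently vanish, as expected from [14].

We split the integral at a point $\Omega$ with $mv^2\ll\Omega\ll E$. Using $\int_0^\Omega d\omega/(\omega-\Delta+i0)=\ln(\Omega-\Delta+i0)-\ln\Delta-i\pi$ and (10), we find, for large $\Omega$,

$$
\int_0^\Omega\!d\omega\,D=-\frac1{\Delta_1}-\frac1\Omega,\qquad\int_0^\Omega\!d\omega\,\omega D=\ln\frac\Omega{\Delta_2}-i\pi.\tag{12}
$$

The two scales $1/\Delta_1=\langle\ln\Delta\rangle$ and $\ln\Delta_2=\langle\Delta\ln\Delta\rangle$ are analogues of the Bethe logarithm. The dependence on $\Omega$ cancels against the region $\omega>\Omega$. The linearly divergent integral thus becomes

$$
\int_0^1\frac{d\bar y}{\bar y^2}\ \to\ -\frac E{\Delta_1}\,\big[1+O(v^2)\big].\tag{13}
$$

Its leading term is real. Each octet state contributes an absorptive part, but their sum is proportional to $\langle1\rangle=0$. The term is also common to the three $F_H$, whereas the regulator of [10] gives coefficients in the ratio $3:5:2$.

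To evaluate $\Delta_1$ we write $\ln\Delta=-\int_0^\infty(e^{-t\Delta}-e^{-t})\,dt/t$. With $K_t(r)=\langle\mathbf r|e^{-t\Delta}|0\rangle$, eqs. (9) and (10) give

$$
\frac1{\Delta_1}=\frac m{6R'(0)}\int d^3r\,rR(r)\int_0^\infty\frac{dt}t\,K_t(r).\tag{14}
$$

For $V_8=0$ the kernel is $K_t=(m/4\pi t)^{3/2}\exp(-mr^2/4t-\gamma^2t/m)$, and the $t$ integral equals $(1+\gamma r)e^{-\gamma r}/(2\pi r^3)$. For $V_8\ge0$ the Feynman–Kac formula shows that $K_t$ is positive and does not exceed the free kernel. Since the lowest P-wave function has no nodes,

$$
0<\frac1{\Delta_1}\le\frac m{3R'(0)}\int_0^\infty dr\,R(r)\,(1+\gamma r)\,e^{-\gamma r}.\tag{15}
$$

Equality holds at large $N_c$, where $V_8$ vanishes. In that case a Coulomb state, $R\propto re^{-\gamma r}$, has $\Delta_1=6\gamma^2/m$.

Eq. (15) has two consequences. The integral (13) is negative, while it was taken to be positive in [9, 10]. It also stays bounded when $\gamma\to0$ at fixed $R$, so it is the size of the bound state that cuts off the divergence.

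The term $a_H/\bar y$ in (8) is smaller by $v^2$. In the endpoint region it competes with higher multipoles, recoil and relativistic corrections, and (11) does not determine it. Its absorptive part can still be found without computing these effects.

Let $T(\omega)\,d\omega$ be the complete twist-3 integrand multiplying $-\rho$. At each order in $v$, the function $T$ is a sum of powers of $\omega$ times matrix elements of products of octet propagators and vertices. It is finite at $\omega=0$, because the singlet–octet vertices contain the field strength. It is analytic in the upper half plane, because the spectrum of $\Delta$ is real. By time reversal it is real for $\omega<0$, where no intermediate state is on shell.

We may therefore deform the path from $0$ to $E$ into three pieces: the segment from $0$ to $-\Omega$, the upper semicircle from $-\Omega$ to $\Omega$, and the segment from $\Omega$ to $E$. The first piece gives a real contribution. On the other two $|\omega|\gg mv^2$, and $T$ equals the hard kernel $a_H/\omega-2m/\omega^2$. Only the simple pole produces an imaginary part, equal to $-\pi a_H$. It also fixes the coefficient of the logarithm. Hence

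$$
S_H^{\rm tw3}=-\rho\,\Big[\frac{2m}{\Delta_1}+a_H\Big(\ln\frac E{\Delta_2}+d_H-i\pi\Big)\Big].\tag{16}
$$

The constant $d_H$ is real and of order one. It is a relative $O(v^2)$ correction to the first term, and we do not compute it. The absorptive part is independent of $d_H$, of $V_8$ and of the shape of $R$.

The remaining terms are of leading twist. They were computed in [8] for a Coulomb state, and we express them through $\Delta_2$. For $\phi_K=6y\bar y$, eqs. (8), (11) and (12) give

$$
S_H^{\rm tw2}=3+6\kappa b_H\Big(\ln\frac E{\Delta_2}-1-i\pi\Big).\tag{17}
$$

The hard part of $V_H$ is $(f[^1P_1],\,zf[^3P_0],\,f[^3P_2]/z)$, with the functions $f$ given in eqs. (23) and (24) of [8]. In $4-2\epsilon$ dimensions each entry contains the pole $-8z(1-z+\ln z)/[(1-z)^2\epsilon]$. The imaginary parts are

$$
{\rm Im}\,V_H=\frac{4\pi}{(2-z)^3}\big(8-8z+z^2+z^3,\ \ 8-2z-6z^2+2z^3,\ \ 8-8z+3z^2-z^3\big).\tag{18}
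$$

In the soft part of $V_H$, the dipole gluon of momentum $k$ ends on an eikonal $b$ or $s$ line, and only the field along $\hat{\mathbf z}$ survives. On the $s$ line the factor $k^0-k_z$ in this field cancels the eikonal denominator. Closing the $k^0$ contour in the upper half plane then picks up only the gluon pole. The result is a real multiple of

$$
\int_0^\infty dk\,k^{1-2\epsilon}\Big\langle\frac1{k+\Delta}\Big\rangle\int_{-1}^1dc\,(1-c^2)^{-\epsilon}G(c),\qquad G(c)=\frac{\beta-c}{1-\beta c}-1,
$$

with $\beta=(1-z)/(1+z)$. The $k$ integral equals $-\pi\langle\Delta^{1-2\epsilon}\rangle/\sin2\pi\epsilon$, so that

$$
V^{\rm soft}=2\int_{-1}^1dc\,G(c)\Big[\frac1\epsilon+\ln\frac{\mu^2}{\Delta_2^2(1-c^2)}\Big].\tag{19}
$$

The normalization is fixed by the cancellation of the poles established in [8]. As a check, $2\int G\,dc=8z(1-z+\ln z)/(1-z)^2$ has the required dependence on $z$.

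Collecting the terms, the absorptive amplitude at this order is

$$
{\rm Im}\,F_H=g_V\,{\rm Im}\,V_H+\pi g_S\,(6\kappa b_H-\rho\,a_H).\tag{20}
$$

For a general $\phi_K$, the factor 6 is replaced by $-\phi_K'(1)$.

For the numerical estimate we take $M=3.525$ GeV for all three states and $\mu_K=2.3$ GeV. This gives $z=0.446$, $\kappa=0.805$, $E=2.19$ GeV and $\rho=1.57$. We use $R'(0)^2=0.075$ GeV$^5$ [15], $|V_{cb}V_{cs}|=0.040$ and $\tau_B=1.638$ ps. Following [10], we set $f_+^{BK}=0.75$ and $\alpha_sC_1=0.245$ in the vertex term, so that $g_V=0.184$. Then

$$
\begin{aligned}
{\cal B}(B^-\to K^-H)&=3.3\times10^{-6}\,\zeta_H^2|F_H|^2,\\
V_H&=(1.0+15.8i,\ -6.0+20.4i,\ 2.8+16.5i)+2.95\ln(\Delta_2^2/M_B^2),\\
{\rm Im}\,F_H&=(2.91,\ 3.75,\ 3.04)-g_S\,(12.9,\ 35.3,\ 1.7).
\end{aligned}\tag{21}
$$

Without twist 3, the last triplet would be $(0,\,30.3,\,-15.2)$. The new term changes $\chi_{c0}$ little and almost removes the spectator absorptive part of $\chi_{c2}$. For $h_c$ it is the only spectator absorptive part.

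The real parts require a wave function. We model it by $R=R'(0)\,r\,e^{-m\eta r^2/4}$, whose normalization fixes $\eta=0.34$ GeV, and we set $V_8=0$. One finds $\langle e^{-t\Delta}\rangle=-t\,e^{-\gamma^2t/m}(1+\eta t)^{-5/2}$. This gives $(\Delta_1,\Delta_2)=(0.51,\,1.88)$ GeV for $\gamma=0$, and $(1.0,\,3.0)$ GeV for $\gamma^2/m=\eta$.

In the spirit of [1], we fix the poorly known strength $g_S$ from the $\chi_{c0}$ rate and compute the other two modes. The branching ratios below are in units of $10^{-5}$. Central values have $d_H=0$, and the brackets correspond to $|d_H|\le1$ at fixed $g_S$.

| Approximation | Twists | $g_S$ | $K^-h_c$ | $K^-\chi_{c2}$ |
|---|---|---|---|---|
| Absorptive part only | 2 | 0.51 | 2.8 | 25 |
| Absorptive part only | 2 and 3 | 0.44 | 2.4 | 1.2 |
| $\gamma=0$ | 2 | 0.43 | 4.4 | 20 |
| $\gamma=0$ | 2 and 3 | 0.43 | 4.7 [2.6, 8.8] | 6.4 [2.6, 12] |
| $\gamma^2/m=\eta$ | 2 | 0.40 | 3.7 | 19 |
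| $\gamma^2/m=\eta$ | 2 and 3 | 0.39 | 1.5 [1.5, 2.4] | 2.9 [1.3, 6.3] |
| Data | | | $3.7\pm1.2$ | $1.1\pm0.4$ |

With both twists and the real parts included, we obtain

$$
{\cal B}(B^-\to K^-h_c)\simeq(1.5-9)\times10^{-5}.\tag{22}
$$

For $\alpha_sC_1=0.42$ in the spectator term, $f_B=190$ MeV and $f_K=156$ MeV, the corresponding $g_S$ means $\lambda_B=0.26-0.29$ GeV. This is on the low side of the usual range.

Eq. (22) is an estimate, and its range is not a full error. Real charmonium has $mv^2\sim\Lambda_{\rm QCD}$, and we find $\Delta_2$ comparable to $E$, so the corrections to the limit may be large. Terms of order $\alpha_s^2$ multiplying $m/\Delta_1$ can be complex, and need not be small compared with the absorptive part in (16). The shape of $\phi_K$ also matters: an endpoint slope twice the asymptotic one would spoil the cancellation for $\chi_{c2}$ and lower the fitted $g_S$.

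## 3 Conclusions

In the non-relativistic limit, the chirally enhanced amplitudes of $B^-\to K^-h_c$, $K^-\chi_{c0}$ and $K^-\chi_{c2}$ are finite at order $\alpha_s$. The linear divergence becomes the real quantity (13), whose sign and upper bound follow from (15). The absorptive part, given by (20), depends on the charmonium wave function only through $R'(0)$. These results replace the twist-3 cutoffs and phases of earlier analyses.

With our inputs, the twist-3 absorptive part for $h_c$ is almost twice the vertex one and has the opposite sign. Agreement with the measured rate at leading twist alone is therefore accidental. For $\chi_{c2}$, the new terms lower the central value by a factor of three to seven at fixed $\chi_{c0}$ rate, and the data lie at the lower edge of our range.

The estimate (22) is more than an order of magnitude below the rescattering prediction of [1] at both ends of the range, and it contains the measured value. It is not more precise than recent model calculations. Narrowing it requires the constants $d_H$ and the radiative corrections to the leading term of (16).
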